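\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title[Smallest singular value of rectangular L\'evy matrices]{The smallest singular value of rectangular L\'evy matrices: sharp order and Gumbel fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $N\times n$ matrix with i.i.d.\ entries, where $N\ge\delta n$ for some $\delta>1$ and $\PP(|x_{ij}|\ge t)\asymp t^{-\alpha}$ for some $\alpha\in(0,2)$. We prove that $\smin(X)$ has order $N^{1/\alpha}(\log n)^{(\alpha-2)/(2\alpha)}$ with probability $1-n^{-D}$, as conjectured by Han. The estimate is uniform in the aspect ratio, and the lower bound survives an arbitrary deterministic perturbation. When the tail is regularly varying and $N/n$ has a limit, we also find the leading constant and the limiting distribution. The smallest singular values converge to a Poisson process, $\smin(X)$ has Gumbel fluctuations of relative size $1/\log n$, and each bottom singular vector concentrates on a single coordinate. The entries need not be symmetric or centered.
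\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})\in\R^{N\times n}$ have independent entries distributed as a real random variable $\xi$, and let $\smin(X)=\sigma_1\le\dots\le\sigma_n$ be its singular values. Suppose that $N/n\to\delta>1$. If $\xi$ is centered with variance one, then $n^{-1/2}\smin(X)\to\sqrt\delta-1$ almost surely. This is due to Bai and Yin \cite{BY} under a fourth moment assumption and to Tikhomirov \cite{Ti15} in general. For tail index in $(2,4)$ the fluctuations were found by Bao, Lee and Xu \cite{BLX1}.

We study entries of infinite variance. Write $\bar F(t)=\PP(|\xi|\ge t)$. The model case is
\begin{equation}\label{model}
C_\ell t^{-\alpha}\le\bar F(t)\le C_ut^{-\alpha}\qquad(t\ge T_0),\qquad\alpha\in(0,2).
\end{equation}
For such tails the limiting spectral measure of Belinschi, Dembo and Guionnet \cite{BDG} has no gap at the origin, and the moment-free estimate of Tikhomirov \cite{Ti16} gives only $\smin(X)\gtrsim\sqrt n$. To our knowledge the best previous result is the following. Its upper bound is due to Bao, Lee and Xu, and its lower bound to Han.

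\begin{theorem}[\cite{BLX2,Han}]\label{old}
Let $\xi$ be symmetric and satisfy \eqref{model}, and let $N=\lceil\delta n\rceil$. For every $D>0$ and all large $n$, with probability at least $1-n^{-D}$,
\[
C_1n^{\frac1\alpha}(\log n)^{\frac{2(\alpha-2)}\alpha}\le\smin(X)\le C_2n^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}.
\]
\end{theorem}

Han conjectured that the upper bound is the true order. Both \cite{BLX2} and \cite{Han} also ask for the precise limiting behavior of $\smin(X)$. We prove the conjecture and determine the limit law.

\subsection{Matching two-sided estimates}

Our first result needs only that, for some $0<\alpha_1\le\alpha_2<2$ and $K,T_0>0$, the tail $\bar F$ is positive and
\begin{equation}\label{tail}
K^{-1}(s/t)^{\alpha_1}\le\bar F(t)/\bar F(s)\le K(s/t)^{\alpha_2}\qquad(T_0\le t\le s).
\end{equation}
This covers \eqref{model}. By Potter's bounds \cite{BGT} it also covers every regularly varying tail of index $\alpha\in(0,2)$. Put $b(r)=\inf\{t>0:\bar F(t)\le1/r\}$.

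\begin{theorem}\label{main1}
Assume \eqref{tail} and fix $\delta>1$ and $D>0$. There are $C_1,C_2,n_0>0$, depending only on $\delta$, $D$ and the law of $\xi$, such that for all $n\ge n_0$, all $N\ge\delta n$ and every deterministic $B\in\R^{N\times n}$,
\begin{align*}
\PP\big(\smin(X+B)\le C_1\,b(N/\log n)\sqrt{\log n}\big)&\le n^{-D},\\
\PP\big(\smin(X)\ge C_2\,b(N/\log n)\sqrt{\log n}\big)&\le n^{-D}.
\end{align*}
Under \eqref{model} the common scale is $b(N/\log n)\sqrt{\log n}\asymp N^{\frac1\alpha}(\log n)^{\frac{\alpha-2}{2\alpha}}$.
\end{theorem}

The lower bound is the new part. For diverging $N/n$ the lower bound in \cite{Han} involves $\log N$ and the upper bound involves $\log n$. Theorem \ref{main1} shows that $\log n$ is correct however large $N$ is. (The lower bound in \cite{Han} also allows a bounded profile multiplying the entries, which we do not consider.)

\subsection{The limiting distribution}

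For $\delta\in(1,\infty]$ let $w\ge0$ be the unique solution of the first equation below, and define $\mathfrak p$ by the second:
\begin{equation}\label{const}
\int_0^\infty e^{-t-wt^{\alpha/2}}\,dt=1-\frac1\delta,\qquad
\mathfrak p=\frac1{\Gamma(\alpha/2)}\int_0^\infty t^{\alpha/2-1}e^{-t-wt^{\alpha/2}}\,dt.
\end{equation}
Thus $\mathfrak p=1$ if $\delta=\infty$. Otherwise $\mathfrak p=1/(\delta w\,\Gamma(1+\alpha/2))$, by integration by parts.

\begin{theorem}\label{main2}
Let $\bar F(t)=L(t)t^{-\alpha}$ with $\alpha\in(0,2)$ and $L$ slowly varying, and let $N/n\to\delta\in(1,\infty]$. Let $s_n$ be the $(1-e^{-1})$-quantile of $\smin(X)$, and fix $k\ge1$.
\begin{enumerate}
\item We have $\smin(X)/s_n\to1$ in probability, and
\[
s_n\sim\sqrt{\frac{\alpha}{2-\alpha}}\,\big(\Gamma(2-\tfrac\alpha2)\,\mathfrak p\big)^{1/\alpha}\,b(N/\log n)\sqrt{\log n}.
\]
\item The vector $\big(\frac{2\alpha\log n}{2-\alpha}(\sigma_i/s_n-1)\big)_{i\le k}$ converges in law to the $k$ lowest points of a Poisson process on $\R$ with intensity $e^x\,dx$. In particular, for $x\in\R$,
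\[
\PP\Big(\frac{2\alpha\log n}{2-\alpha}\Big(\frac{\smin(X)}{s_n}-1\Big)>x\Big)\longrightarrow\exp(-e^x).
\]
\item The unit right singular vector $u_k$ belonging to $\sigma_k$ satisfies $\|u_k\|_\infty\to1$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
For standard Cauchy entries and $\delta<\infty$, part (1) reads
\[
\frac{\sqrt{\log n}}n\,\smin(X)\to\frac2{\pi w},\qquad\text{where}\quad\frac{\sqrt\pi}2\,we^{w^2/4}\operatorname{erfc}(w/2)=\frac1\delta.
\]
Part (3) improves the localization length $O(n/\log n)$ of \cite{BLX2} to one coordinate. We evaluate the centering $s_n$ only to first order. Its expansion to relative precision $1/\log n$ depends on finer properties of $L$ and is not computed here.
\end{remark}

\subsection{Method and related work}

The logarithmic loss in Theorem \ref{old} comes from the Gaussian comparison theorem of Brailovskaya and van Handel \cite{BvH}, which we do not use. Instead we compare $X^*X$ with a diagonal matrix. The main new step is to give each column an independent twin and to regard the original matrix as a random half of the doubled one. This shows that every almost null vector lives on a small set of coordinates determined by the large entries. The small entries in those columns are then still fresh.

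Several ingredients are borrowed. That unusually small columns should govern $\smin(X)$ was suggested in \cite{BLX2}. We resample large and small entries as in \cite{ALY,Han}, and we project away the large entries as in \cite{Ti16}. The doubling step is related to symmetrization by a ghost sample and to random coordinate restrictions \cite{BT}. Stable laws for diagonal resolvent entries appear in \cite{BDG,BG}. The Poisson limit uses the characterization behind the Chen--Stein method \cite{Chen}, and the resulting picture resembles the one found in \cite{ADK} at the edge of sparse random graphs. Logarithmic losses of a similar kind have recently been attacked for sparse subspace embeddings \cite{Ti26,Tr26}, and the lower edge of self-normalized matrices with finite variance is treated in \cite{LLLXZ}. Our proofs do not depend on these three papers.

\section{Proof outline of main results}

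In this section we state the technical results and deduce both theorems from them. The technical results are proved in Section \ref{tech}.

Throughout, $n$ is large. The positive constants $c,C$ may change from line to line and never depend on $n$, $N$ or $B$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For a matrix $M$, we write $M_j$ for its $j$th column, $M^{(j)}$ for $M$ with that column deleted, and $P_M$ for the orthogonal projection onto $\ker M^*$. ``W.h.p.'' means with probability tending to one.

\subsection{Normalization and resampling}

Put $a_{ij}=x_{ij}/b(N)$, $A=(X+B)/b(N)$ and $W=A^*A$. Define
\[
\Lambda=\log n,\quad H(t)=N\,\PP(|a_{11}|\ge t),\quad\rho_*=\frac{b(N/\Lambda)}{b(N)},\quad\lambda_*=\rho_*^2\Lambda,\quad\tau=\rho_*\log\Lambda.
\]
Theorem \ref{main1} says that the least eigenvalue of $W$ has order $\lambda_*$.

By \eqref{tail} we have $\bar F(b(r))\asymp1/r$ and $b(N)\ge cN^{1/2}$. So $H$ obeys the inequalities \eqref{tail} on $[cN^{-1/3},\infty)$. With $c_0=2/\alpha_2-1>0$, this gives
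\begin{equation}\label{scales}
H(1)\asymp1,\qquad H(\rho_*)\asymp\Lambda,\qquad H(\tau)=o(\Lambda),\qquad\Lambda^{-C}\le\lambda_*\le C\Lambda^{-c_0}.
\end{equation}
For $t\ge N^{-1/3}$ there is a constant $\eta_0>0$ with $H(\eta_0t)\ge2H(t)$. This and integration of \eqref{tail} give
\begin{equation}\label{trunc}
ct^2H(t)\le N\,\E a_{11}^2\one_{|a_{11}|<t}\le N\,\E\min(a_{11}^2,t^2)\le Ct^2H(t).
\end{equation}
Using also $H\le N$, we have for $\rho\in\{1,\rho_*\}$ and all $t>0$
\begin{equation}\label{potter}
H(\rho t)\le CH(\rho)\max(t^{-\alpha_1},t^{-\alpha_2}).
\end{equation}

Realize the entries as $a_{ij}=\psi_{ij}y_{ij}+(1-\psi_{ij})z_{ij}$ with all variables on the right independent. Here the label $\psi_{ij}\in\{0,1\}$ equals $1$ with probability $\PP(|a_{11}|<\tau)$, and $y_{ij}$, $z_{ij}$ have the law of $a_{11}$ conditioned on $|a_{11}|<\tau$ and on $|a_{11}|\ge\tau$. Let $\mu=\E y_{11}$ and $Y_{ij}=y_{ij}-\mu$. Then
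\[
A=Z+S,\qquad S=(\psi_{ij}Y_{ij}),\qquad Z=B/b(N)+\big(\psi_{ij}\mu+(1-\psi_{ij})z_{ij}\big),
\]
and $Z$ is independent of $Y$. Moreover
\begin{equation}\label{small}
|Y_{ij}|\le2\tau,\qquad\E Y_{ij}^2\le\E y_{ij}^2\le\tau^2\Lambda/N,\qquad N\mu^2\le N^{-c}.
\end{equation}
The last bound follows from \eqref{trunc} and $|\mu|\le2(\E\min(a_{11}^2,t^2))^{1/2}+2H(t)/N$ with $t=N^{-1/10}$.

\subsection{The upper bound}

This is the small-column argument of \cite{BLX2,Han}. Take $B=0$ and $\rho=C\rho_*$ with $H(\rho)\le\Lambda/4$. All entries of a given column are below $\rho$ in modulus with probability at least $e^{-2H(\rho)}\ge n^{-1/2}$. Given this, \eqref{trunc} and Markov's inequality show that its squared norm is at most $C\lambda_*$ with probability at least $1/2$. The columns are independent, so $\smin(A)^2\le C\lambda_*$ outside an event of probability $\exp(-\sqrt n/2)$.

\subsection{The lower bound}

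Define
\[
d_j=\sum_{i=1}^N(P_{A^{(j)}})_{ii}\,a_{ij}^2\,\one_{|a_{ij}|<\tau}.
\]
The weights in this sum are independent of the $j$th column. The following comparison is the core of the paper.

\begin{theorem}\label{diagonal}
In the setting of Theorem \ref{main1}, with probability at least $1-n^{-D}$,
\[
W\succeq\diag\big(\min\{d_j,\lambda_*\log\Lambda\}\big)_{j\le n}-\Lambda^{-c}\lambda_*I.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Only the lower bound remains. Let $\rho=\eta\rho_*$ for a small constant $\eta$. We have $\tr P_{A^{(j)}}\ge(1-1/\delta)N$, and $1-e^{-v}\ge v/2$ on $[0,1]$. Hence \eqref{trunc} gives
\[
\PP(d_j\le\rho^2\Lambda)\le n\,\E e^{-d_j/\rho^2}\le n\,e^{-cH(\rho)}\le n\exp(-c\eta^{-\alpha_1}\Lambda).
\]
Choose $\eta$ so that this is at most $n^{-D-2}$. A union bound and Theorem \ref{diagonal}, with $D+1$ in place of $D$, give $W\succeq\frac12\eta^2\lambda_*I$ with probability at least $1-n^{-D}$.
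\end{proof}

\subsection{Tools for the limit law}

For the rest of this section $B=0$ and the hypotheses of Theorem \ref{main2} hold. Put
\[
\gamma=\frac\alpha2,\qquad\beta=\frac\gamma{1-\gamma},\qquad\bar t=\frac{(\Gamma(2-\gamma)\mathfrak p)^{-1/\gamma}}{\rho_*^2},\qquad\bar\lambda=\frac{\beta\Lambda}{\bar t}\asymp\lambda_*.
\]
The bottom of the spectrum of $W$ will lie near $\bar\lambda$, with spacing $1/\bar t$. Note that $\bar t\le\Lambda^C$. Below, $a\in\R^N$ denotes a vector distributed as a column of $A$.

\begin{lemma}\label{trace}
W.h.p.\ $\tr(W+\lambda_*)^{-1}\le Cn$.
\end{lemma}

\begin{lemma}\label{forms}
There is $c_1\in(0,1/10)$ with the following property. For every symmetric $M\in\R^{N\times N}$ with $\|M\|\le N^{c_1}$ there is an event $\mathcal H(M)$, increasing in $(|a_i|)_i$ and of probability at most $N^{-c_1}$, outside which
\[
\Big|a^*Ma-\sum_iM_{ii}a_i^2\Big|\le N^{-c_1}.
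\]
If $\sum_i|M_{ii}|\le N^{1/2}$, then outside $\mathcal H(M)$ we also have $\sum_i|M_{ii}|a_i^2\le N^{-c_1}$.
\end{lemma}

\begin{lemma}\label{hamming}
Let $f$ be a function of $O(n)$ independent random vectors, and let $\mathcal G$ be an event that holds w.h.p. Suppose that the values of $f$ differ by at most $\omega$ on any two configurations in $\mathcal G$ that differ in at most $n^{2/3}$ of the vectors. Then w.h.p.\ $f$ is within $\omega$ of any given median of $f$.
\end{lemma}

Let $\mathsf S$ be the positive stable variable with $\E e^{-t\mathsf S}=e^{-t^\gamma}$, and put $p=(1+w^{1/\gamma}\mathsf S)^{-1}$. By \eqref{const}, $\E p=1-1/\delta$ and $\E p^\gamma=\mathfrak p$.

\begin{proposition}\label{kernel}
The empirical law of the diagonal entries of $P_A$ converges weakly, in probability, to the law of $p$.
\end{proposition}

For $q\in[0,1]^N$ put $V=\sum_iq_ia_i^2$ and
\[
\Phi(q,z)=\min_{r\in[1/2,2]}\big\{r\bar tz+\log\E e^{-r\bar tV}\big\}.
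\]

\begin{proposition}\label{lowertail}
For all $q,q'\in[0,1]^N$,
\begin{equation}\label{holder}
|\Phi(q,z)-\Phi(q',z)|\le C\Lambda\,(\|q-q'\|_1/N)^{\alpha_1/2}.
\end{equation}
Suppose that the empirical law of the deterministic vector $q=q^{(n)}$ converges to the law of $p$. Then:
\begin{enumerate}
\item For fixed $x>0$, $\PP\big(\sum_iq_ia_i^2\one_{|a_i|<\tau}\le x\bar\lambda\big)\le n^{-1+\beta(x-1)+o(1)}$.
\item If $z/\bar\lambda\to x$ and $x^{-1/(1-\gamma)}\in(\frac12,2)$, then $\Phi(q,z)/\Lambda\to-x^{-\beta}$.
\item If $z/\bar\lambda\to1$, then for fixed $x\in\R$,
\[
\PP\big(\bar t(V-z)\le x\big)=(1+o(1))\,\frac{e^{x+\Phi(q,z)}}{\sqrt{2\pi\gamma\Lambda}}.
\]
\end{enumerate}
\end{proposition}

Since the sequence $q^{(n)}$ is arbitrary, these asymptotics are uniform over all $q$ whose empirical law is within a given $o(1)$ of the law of $p$ in the L\'evy metric.

\begin{corollary}\label{count}
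W.h.p.\ $\min_jd_j\ge(1-o(1))\bar\lambda$. For fixed $x>1$, w.h.p.\ at most $n^{2\beta(x-1)}$ of the $d_j$, and at most $n^{2\beta(x-1)}$ eigenvalues of $W$, lie in $[0,x\bar\lambda]$.
\end{corollary}

\begin{proof}
Each $P_{A^{(j)}}-P_A$ is a projection of rank at most one. So w.h.p.\ the diagonals of all the $P_{A^{(j)}}$ have empirical law within $o(1)$ of the law of $p$. For each $j$ this property is independent of $A_j$. Proposition \ref{lowertail}(1) and Markov's inequality give the claims about the $d_j$. The claim about eigenvalues follows in the same way from Theorem \ref{diagonal}, by counting the $d_j$ below a slightly larger level.
\end{proof}

\subsection{Proof of main results: the limit law}

We now prove Theorem \ref{main2}. Fix $\epsilon\in(0,1)$ so small that $\epsilon_1:=5\beta\epsilon\le c_1/10$ and $(1\pm\epsilon)^{-1/(1-\gamma)}\in(\frac12,2)$. Put
\[
\lambda_+=(1+\epsilon)\bar\lambda,\qquad\mathcal Z=[(1-\tfrac\epsilon2)\bar\lambda,(1+\tfrac\epsilon2)\bar\lambda].
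\]

\subsubsection*{Step 1: a truncated resolvent}
For a matrix $M$ let $k(M)$ be the number of eigenvalues of $M^*M$ in $[0,\lambda_+]$. Let $\Pi_+$ be the spectral projection of $M^*M$ on $(\lambda_+,\infty)$, and $E$ that of $MM^*$ on $(0,\lambda_+]$. For $z<\lambda_+$ define
\[
Q(z)=I-M\Pi_+(M^*M-z)^{-1}M^*,\qquad R(z)=-Q'(z)=M\Pi_+(M^*M-z)^{-2}M^*,
\]
where the inverses are taken on the range of $\Pi_+$. Let $q_i=\max\{Q(z)_{ii},0\}\in[0,1]$.

On an eigenvector of $MM^*$ with eigenvalue $x$, the matrix $Q(z)$ acts as $1$ if $x\le\lambda_+$ and as $z/(z-x)$ otherwise. For $z\in\mathcal Z$ we therefore have $\|Q\|\le C$, $\|R\|\le C/\bar\lambda$ and
\begin{equation}\label{QP}
\tr R\le C\tr(M^*M+\lambda_*)^{-1},\qquad\sum_i|Q_{ii}-(P_M)_{ii}|\le k(M)+C\bar\lambda\tr(M^*M+\lambda_*)^{-1}.
\end{equation}
Off the range of $E$, the matrix $Q$ agrees with $z(z-MM^*)^{-1}$. Suppose that $\widetilde M$ is obtained from $M$ by changing or deleting $r$ columns. Then $Q-\widetilde Q$ has rank at most $2r+k(M)+k(\widetilde M)$; at the finitely many $z$ where a resolvent is singular this holds by continuity. Hence
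\begin{equation}\label{rank}
\|q-\widetilde q\|_1\le C\big(r+k(M)+k(\widetilde M)\big).
\end{equation}

We also need to control the negative diagonal entries of $Q$. Let $I$ be a set of rows and $M^{[I]}$ the matrix with those rows deleted. For $v$ supported on $I$ and $u=\Pi_+(M^*M-z)^{-1}M^*v$,
\[
v^*Qv=|v-Mu|^2-z|u|^2\ge|M^{[I]}u|^2-z|u|^2.
\]
The right side is nonnegative once $u$ satisfies $k(M^{[I]})$ linear conditions. So the block $Q_{II}$ has at most $k(M^{[I]})$ negative eigenvalues, and
\begin{equation}\label{neg}
\sum_{i\in I}(Q_{ii})_-\le\tr(Q_{II})_-\le Ck(M^{[I]}).
\end{equation}

\subsubsection*{Step 2: good minors and the reference level}
Split the rows into a fixed number of nearly equal blocks $I$. The constant $\mathfrak p$ is continuous in $\delta$ and $b$ is regularly varying. So if there are enough blocks, deleting one changes the level $b(N)^2\bar\lambda$ by a factor greater than $(1+\epsilon)/(1+2\epsilon)$. Corollary \ref{count}, applied to $A^{[I]}$, then gives w.h.p.\ $k(A)\le k(A^{[I]})\le n^{4\beta\epsilon}$ for every block. By interlacing, these bounds and Lemma \ref{trace} pass to every $A^{(j)}$.

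Combining this with \eqref{QP}, \eqref{neg} and Proposition \ref{kernel}, we find a deterministic $\omega_n\to0$ such that w.h.p.\ the following hold for all $z\in\mathcal Z$ and all $M\in\{A,A^{(1)},\dots,A^{(n)}\}$:
\begin{itemize}
\item[(a)] $k(M)\le n^{\epsilon_1}$, $\sum_i(Q_{ii})_-\le n^{\epsilon_1}$ and $\tr R\le Cn$;
\item[(b)] the empirical laws of $q$ and of the diagonal of $P_M$ are within $\omega_n$ of the law of $p$.
\end{itemize}

Let $\bar\Phi(z)$ be the smallest median of $\Phi(q,z)$, with $q$ computed from $M=A$ at the point $z$. For fixed $n$ this random variable is continuous in $z\in\mathcal Z$ uniformly in $A$, by \eqref{holder} and the bound on $\|R\|$. Hence $\bar\Phi$ is continuous. By (b) and Proposition \ref{lowertail}(2), $\bar\Phi(z)/\Lambda\to-x^{-\beta}$ whenever $z/\bar\lambda\to x$ with $z\in\mathcal Z$. Fix $\mathfrak m>1$. The intermediate value theorem provides a deterministic $z=z_n\sim\bar\lambda$ with
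\[
e^{\bar\Phi(z)}/\sqrt{2\pi\gamma\Lambda}=\mathfrak m/n.
\]
From now on $z$ has this value. By \eqref{holder}, \eqref{rank} and Lemma \ref{hamming}, after enlarging $\omega_n$, w.h.p.\ all the above $M$ also satisfy
\begin{itemize}
\item[(c)] $|\Phi(q,z)-\bar\Phi(z)|\le\omega_n$.
\end{itemize}

Let $\mathcal G_j$ be the event that (a)--(c) hold at $z$ for $M=A^{(j)}$. It is independent of $A_j$, and w.h.p.\ all $\mathcal G_j$ hold. Whenever we discuss column $j$, we take $a=A_j$ and compute $Q,R,E,q,V$ from $M=A^{(j)}$. Put $\Theta_j=\bar t(V-z)$. Proposition \ref{lowertail}(3) gives, uniformly on $\mathcal G_j$,
\begin{equation}\label{intensity}
n\,\PP(\Theta_j\le x\mid A^{(j)})\longrightarrow\mathfrak me^x\qquad(x\in\R).
\end{equation}

\subsubsection*{Step 3: generic columns}
Call $j$ \emph{generic} if $\mathcal G_j$ holds and $a$ avoids the events of Lemma \ref{forms} for the four matrices $Q$, $R$, $E$ and $\diag((Q_{ii})_-)$. Then
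\begin{equation}\label{generic}
a^*Ea\le2N^{-c_1},\qquad|a^*Qa-V|\le2N^{-c_1},\qquad a^*Ra\le\sum_iR_{ii}a_i^2+N^{-c_1}.
\end{equation}
Let $\mathcal T=\{j:d_j\le\lambda_+\}$. Given $A^{(j)}$, the events $\{j\in\mathcal T\}$ and $\{\Theta_j\le1\}$ are decreasing in the independent variables $|a_i|$. By Harris's inequality, conditioning on either event does not increase the mean of an increasing function of these variables. In particular Proposition \ref{lowertail}(1) gives
\[
\PP(\mathcal G_j,\ j\in\mathcal T,\ j\text{ not generic})\le4N^{-c_1}n^{-1+\epsilon_1}=o(1/n).
\]
So w.h.p.\ every $j\in\mathcal T$ is generic. Also $|\mathcal T|\le n^{\epsilon_1}$ w.h.p., by Corollary \ref{count}.

Now condition on $A^{(j)}$, on the event $\mathcal G_j$, and on $\Theta_j\le1$. Then $j$ is generic with probability $1-o(1)$, and we claim that $a^*Ra\to0$ in probability. Fix $x\in(0,1)$. Since $V\le2\bar\lambda$, we can have $|a_i|\ge x$ only if $q_i\le2\bar\lambda/x^2=o(1)$. By (b) there are $o(N)$ such indices, because $p>0$ almost surely. By Harris's inequality, $\max_i|a_i|<x$ with probability $1-o(1)$. By the same inequality, (a) and \eqref{trunc}, the mean of $\sum_iR_{ii}\min(a_i^2,x^2)$ is at most $Cx^{2-\alpha_2}$. Letting $x\to0$ proves the claim.

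Consequently, for a deterministic $\omega_n'\to0$, the set
\[
\mathcal S=\{j:\ j\text{ is generic},\ \Theta_j\le1,\ a^*Ra\le\omega_n'\}
\]
satisfies, uniformly on $\mathcal G_j$,
\begin{equation}\label{success}
n\,\PP(\Theta_j\le1,\ j\notin\mathcal S\mid A^{(j)})\to0.
\end{equation}
Thus $\E|\mathcal S|=O(1)$, and w.h.p.\ every $j\in\mathcal T\setminus\mathcal S$ is generic with $\Theta_j>1$.

\subsubsection*{Step 4: the effect of one column}
Let $\phi\ge0$ be Lipschitz, constant near $-\infty$ and zero on $[0,\infty)$. Put
\[
\varphi(s)=\phi(\bar t(s-z)),\qquad\Xi=\tr\varphi(W),\qquad\Xi^{(j)}=\tr\varphi(A^{(j)*}A^{(j)}),\qquad\varrho=N^{-c_1/2}.
\]
We claim that, with deterministic error bounds,
\begin{gather}
j\in\mathcal S\quad\Longrightarrow\quad\varphi(W)_{jj}=\phi(\Theta_j)+o(1),\quad\Xi=\Xi^{(j)}+\phi(\Theta_j)+o(1);\label{one}\\
j\text{ generic},\ \Theta_j>1\quad\Longrightarrow\quad\varphi(W)_{jj}+|\Xi-\Xi^{(j)}|\le C\bar t\varrho.\label{two}
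\end{gather}

Let $j$ be generic. Form $\widetilde W$ from $W$ by replacing the off-diagonal part $M^*a$ of the $j$th row and column by $\Pi_+M^*a$. Then $W-\widetilde W$ has rank at most two and norm at most $(\lambda_+a^*Ea)^{1/2}\le\varrho$. Apply the Lipschitz bound for $\varphi(\cdot)$ in the Hilbert--Schmidt norm and for $\tr\varphi(\cdot)$ in the trace norm. They show that replacing $W$ by $\widetilde W$ changes $\varphi(W)_{jj}$ and $\Xi$ by at most $C\bar t\varrho$.

The matrix $\widetilde W$ is the direct sum of two blocks. The first is $M^*M$ restricted to $\ker\Pi_+$, and it contributes $\Xi^{(j)}$ to the trace. The second acts on $\operatorname{ran}\Pi_+\oplus\R e_j$. At a point $s\le z$ its Schur complement is
\[
f(s)=a^*Q(s)a-s,\qquad\text{with}\qquad1\le-f'(s)=1+a^*R(s)a\le1+a^*R(z)a.
\]
By \eqref{generic}, $\bar tf(z)=\Theta_j+o(1)$.

If $f(z)>0$, the second block has no eigenvalue in $(-\infty,z]$. This proves \eqref{two}. It also proves \eqref{one} in this case, since then $\phi(\Theta_j)=o(1)$. If $f(z)\le0$, the second block has exactly one such eigenvalue, the zero $\nu$ of $f$. Its unit eigenvector $v$ has $v(j)^2=(1+a^*R(\nu)a)^{-1}$. For $j\in\mathcal S$ we obtain
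\begin{equation}\label{quasi}
\bar t(\nu-z)=(1+O(\omega_n'))(\Theta_j+o(1)),\qquad v(j)^2\ge1-\omega_n',\qquad|(W-\nu)v|\le\varrho,
\end{equation}
and \eqref{one} follows.

\subsubsection*{Step 5: the Poisson limit}
By Theorem \ref{diagonal} and Corollary \ref{count}, w.h.p.\ every unit eigenvector $u$ of $W$ with eigenvalue at most $z$ satisfies
\[
z\ge(1-o(1))\bar\lambda+\epsilon\bar\lambda\,|u_{\mathcal T^c}|^2,\qquad\text{and hence}\qquad|u_{\mathcal T^c}|=o(1).
\]
So $\sum_{j\notin\mathcal T}\varphi(W)_{jj}\le o(1)\,\Xi$. By \eqref{two} and Step 3, the sum over $\mathcal T\setminus\mathcal S$ is w.h.p.\ at most $Cn^{\epsilon_1}\bar t\varrho=o(1)$. Put $\Xi'=\sum_{j\in\mathcal S}\varphi(W)_{jj}$. Then $\Xi'\le\Xi$ and $\E\Xi'=O(1)$. It follows that $\Xi$ is tight and that $\Xi-\Xi'\to0$ in probability.

Fix $s>0$. We have $0\le(\Xi-\Xi')e^{-s\Xi}\le1/s$. Using exchangeability of the columns, then \eqref{one}, and then \eqref{intensity} and \eqref{success}, we get
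\begin{align*}
\E\,\Xi e^{-s\Xi}&=n\,\E\big[\one_{1\in\mathcal S}\,\varphi(W)_{11}e^{-s\Xi}\big]+o(1)\\
&=n\,\E\big[\one_{1\in\mathcal S}\,\phi(\Theta_1)e^{-s\phi(\Theta_1)}e^{-s\Xi^{(1)}}\big]+o(1)\\
&=\Big(\mathfrak m\int\phi(x)e^{-s\phi(x)}e^x\,dx\Big)\,\E e^{-s\Xi^{(1)}}+o(1).
\end{align*}
W.h.p.\ column $1$ is generic with $\Theta_1>1$, so \eqref{two} lets us replace $\Xi^{(1)}$ by $\Xi$. The Laplace transform $\mathcal L$ of any limit law of $\Xi$ therefore solves
\[
-\mathcal L'(s)=\mathcal L(s)\,\mathfrak m\int\phi e^{-s\phi}e^x\,dx,\qquad\mathcal L(0)=1.
\]
Hence $\E e^{-\Xi}\to\exp(-\mathfrak m\int(1-e^{-\phi})e^x\,dx)$. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $W$. We have shown that on $[-\infty,0)$ the points $\bar t(\lambda_i-z)$ converge to a Poisson process of intensity $\mathfrak me^x\,dx$.

\subsubsection*{Step 6: centering and singular vectors}
Let $\lambda^\circ=s_n^2/b(N)^2$, which is the $(1-e^{-1})$-quantile of $\lambda_1$. For $x<0$ we have $\PP(\bar t(\lambda_1-z)>x)\to\exp(-\mathfrak me^x)$. Therefore $\bar t(\lambda^\circ-z)\to-\log\mathfrak m$. In particular $\lambda^\circ\sim\bar\lambda$, which is the formula in part (1).

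On $[-\infty,\log\mathfrak m)$ the points $\bar t(\lambda_i-\lambda^\circ)$ converge to a Poisson process of intensity $e^x\,dx$. These points do not depend on $\mathfrak m$, which is arbitrary. For fixed $i$,
\[
\bar t(\lambda_i-\lambda^\circ)=(1+o(1))\,2\beta\Lambda\,(\sigma_i/s_n-1),
\]
where the error tends to zero in probability. This proves parts (1) and (2).

For part (3) fix $\eta>0$. Choose $\mathfrak m$ and then $C_0$ so that, with probability at least $1-\eta$ for large $n$, we have $\lambda_{k+1}\le z-1/\bar t$, the gaps between $\lambda_1,\dots,\lambda_{k+1}$ exceed $1/(C_0\bar t)$, and $|\mathcal S|\le C_0$. Take $\phi=1$ on $(-\infty,-1]$, so that $u_k(j)^2\le\varphi(W)_{jj}$ for all $j$.

By Step 5, w.h.p.\ on this event $u_k$ has mass $1-o(1)$ on $\mathcal S$. So $u_k(j)^2\ge1/(2C_0)$ for some $j\in\mathcal S$. By \eqref{one}, $\phi(\Theta_j)$ is bounded below, which forces $f(z)\le0$. Thus \eqref{quasi} applies. It gives $|\langle v,u_k\rangle|\ge c$, and hence $|\lambda_k-\nu|\le C\varrho$. Every other eigenvalue is at distance at least $c/\bar t\gg\varrho$ from $\nu$. Therefore $|u_k\mp v|=o(1)$ for one choice of sign, and $u_k(j)^2=1-o(1)$. This proves Theorem \ref{main2}. \qed

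\section{Proof of technical results}\label{tech}

Sections \ref{s:dist}--\ref{s:concl} are set in the generality of Theorem \ref{main1} and prove Lemma \ref{trace} and Theorem \ref{diagonal}. The remaining subsections prove the other tools for the limit law.

\subsection{Preliminary results}\label{s:dist}

Besides McDiarmid's bounded differences inequality, we use the following standard facts.
\begin{itemize}
\item Talagrand's inequality \cite{Led}. If $g$ is a convex $1$-Lipschitz function of independent variables, each confined to an interval of length $2\rho$, then $\PP(|g-\operatorname{Med}g|\ge u\rho)\le4e^{-u^2/16}$.
\item Rademacher series \cite{Tr12}. For symmetric matrices $M_j$ and independent uniform signs $\varepsilon_j$, we have $\E\tr\exp(\sum\varepsilon_jM_j)\le\tr\exp(\frac12\sum M_j^2)$.
\item Matrix Bernstein inequality \cite{Tr12}. Let $M_j$ be independent centered $m_1\times m_2$ matrices with $\|M_j\|\le r$. If $\|\sum\E M_jM_j^*\|$ and $\|\sum\E M_j^*M_j\|$ are at most $v$, then $\PP(\|\sum M_j\|\ge t)\le(m_1+m_2)\exp(-t^2/(2v+2rt/3))$.
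\item Seginer's theorem \cite[Theorem 1.1]{Seg}. If $M$ is $m_1\times m_2$ with i.i.d.\ centered entries and $1\le h\le2\log\max(m_1,m_2)$, then the $L^h$ norm of $\|M\|$ is at most an absolute constant times the $L^h$ norm of the largest Euclidean norm of a row or column.
\end{itemize}

Put $\kappa=(1-1/\delta)/2$, so that $N-n\ge2\kappa N$, and put $\zeta=\Lambda^{-c_0/4}$. The next lemma follows the proof of the distance estimate in \cite{TV}.

\begin{lemma}\label{distance}
Let $v$ be a column of $A$ or of $Z$, and let $F\subset\R^N$ be a fixed subspace of codimension at least $\kappa N$. For $x\in[\zeta,1]$,
\[
\PP(\dist(v,F)^2\le x)\le C\exp(-cx^{-c}).
\]
\end{lemma}

\begin{proof}
Let $\rho=C'x^{1/(2-\alpha_1)}$ for a large constant $C'$. We may assume that $x$ is below a small constant, so that $\rho\le1$ and $H(\rho)$ is large. By \eqref{scales}, $\rho\ge\Lambda^{-1/(4\alpha_2)}\gg\tau$.

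Say $v$ is the $j$th column. Condition on the set $I=\{i:|a_{ij}|\ge\rho\}$ and on the entries in it. Since $H(\rho)\le\Lambda$, we have $|I|\le\kappa N/2$ outside an event of probability $e^{-N}$. After subtracting $B_{ij}/b(N)$, the other coordinates of $v$ are independent and bounded by $\rho$. Each has modulus at least $\eta_0\rho$ with probability at least $H(\rho)/N$, and modulus at most $\tau$ with probability at least $1/2$. So each has variance at least $c\rho^2H(\rho)/N$.

The diagonal entries outside $I$ of the projection onto $F^\perp$ sum to at least $\kappa N/2$. Hence the conditional mean of $\dist(v,F)^2$ is at least $c\rho^2H(\rho)$. By Talagrand's inequality, $\dist(v,F)^2\ge c'\rho^2H(\rho)$ outside an event of probability $Ce^{-cH(\rho)}$. Finally $H(\rho)\ge c\rho^{-\alpha_1}$, so $c'\rho^2H(\rho)>x$ if $C'$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trace}]
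Let $h_j$ be the distance from $A_j$ to the span of the other columns. Then
\[
1/((W+\lambda_*)^{-1})_{jj}=\min_{u_j=1}(|Au|^2+\lambda_*|u|^2)\ge h_j^2+\lambda_*.
\]
By Lemma \ref{distance} and \eqref{scales}, $\E(h_j^2+\lambda_*)^{-1}\le C$. By interlacing, changing one column changes the trace by at most $1/\lambda_*\le\Lambda^C$. McDiarmid's inequality concludes the proof.
\end{proof}

\subsection{Doubling the columns}

\begin{lemma}\label{doubling}
Let $v_j^\pm$, $j\in[m]$, be $2m$ fixed vectors, and let $s,\theta>0$. Let $\Pi$ be the spectral projection of their Gram matrix on $[0,s]$. Let $J$ be the set of $j$ such that one of the two diagonal entries of $\Pi$ indexed by $(j,\pm)$ exceeds $\theta$. For independent uniform signs $\varepsilon_j$, let $U$ be the matrix with columns $v_j^{\varepsilon_j}$. Then there is a random symmetric $m\times m$ matrix $T$ such that
\begin{equation}\label{dbl}
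|u_{J^c}|^2\le u^*Tu+2s^{-1/2}|u|\,|Uu|\qquad\text{for all }u\in\R^m.
\end{equation}
For every $x>0$, the expected number of eigenvalues of $T$ above $x$ is at most $2me^{-x^2/(4\theta)}$. Moreover, if $j\in J$, then one of $v_j^\pm$ has squared distance less than $s/\theta$ from the span of the other $2m-1$ vectors.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{j\notin J}\varepsilon_j(e_{j+}e_{j+}^*-e_{j-}e_{j-}^*)$, and let $T$ be the principal submatrix of $\Pi\Sigma\Pi$ on the indices $(j,\varepsilon_j)$. Embed $u$ in $\R^{2m}$ along these indices and call the result $\hat u$. Then $\hat u^*\Sigma\hat u=|u_{J^c}|^2$ and $|\hat u-\Pi\hat u|\le s^{-1/2}|Uu|$. Since $\|\Sigma\|\le1$,
\[
|u_{J^c}|^2-u^*Tu=(\hat u-\Pi\hat u)^*\Sigma(\hat u+\Pi\hat u)\le2s^{-1/2}|u|\,|Uu|.
\]

Write $\Pi\Sigma\Pi=\sum_{j\notin J}\varepsilon_jM_j$, where $M_j=g_{j+}g_{j+}^*-g_{j-}g_{j-}^*$ and $g_{j\pm}=\Pi e_{j\pm}$. For $j\notin J$ we have $|g_{j\pm}|^2\le\theta$, so $M_j^2\preceq2\theta(g_{j+}g_{j+}^*+g_{j-}g_{j-}^*)$. Hence $\sum M_j^2\preceq2\theta I$, and $\E\tr e^{r\Pi\Sigma\Pi}\le2me^{r^2\theta}$. Taking $r=x/(2\theta)$ and using interlacing bounds the eigenvalue count.

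Finally, if a diagonal entry of $\Pi$ exceeds $\theta$, some unit vector in the range of $\Pi$ has that coordinate larger than $\sqrt\theta$. The corresponding combination of the $v_j^\pm$ has norm at most $\sqrt s$. This gives the last assertion.
\end{proof}

The lemma applies to any independent random vectors $v_1,\dots,v_m$, as follows. Take independent copies $v_j'$ and independent uniform signs $\varepsilon_j$, and put $v_j^{\varepsilon_j}=v_j$ and $v_j^{-\varepsilon_j}=v_j'$. The signs are then independent of the family $(v_j^\pm)$, and $U$ has columns $v_j$. We use this twice: first to count small eigenvalues, and then to locate the almost null vectors.

\begin{proposition}\label{localize}
There is a random set $J\subset[n]$, depending only on $Z$ and on independent auxiliary randomness, such that the following holds with probability at least $1-n^{-D}$. We have $|J|\le n\exp(-\Lambda^c)$, and
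\[
|u_{J^c}|^2\le\Lambda^{-1/2}+C|Zu|/\zeta\qquad\text{for every unit vector }u\in\R^n.
\]
\end{proposition}

\begin{proof}
Split $[n]$ into a bounded number of blocks, each of size at most $\kappa n/4$. Fix a block $\mathcal K$ of size $m$ and condition on the columns of $Z$ outside it. Let $P_{\mathcal K}$ be the projection onto the orthogonal complement of those columns, and put $v_j=P_{\mathcal K}Z_j$ for $j\in\mathcal K$. The distance from $v_j$ to the span of at most $4m$ vectors in the range of $P_{\mathcal K}$ equals the distance from $Z_j$ to a subspace of dimension at most $n+4m\le N-\kappa N$. So Lemma \ref{distance} applies to such distances.

Let $k$ be the number of eigenvalues in $[0,\zeta^2]$ of the Gram matrix of the $2m$ independent vectors $v_j,v_j'$. To bound $k$, double this family once more and apply Lemma \ref{doubling} with $s=64\zeta^2$ and $\theta=64\zeta$. Call the resulting objects $J_0,T_0,U_0$. By \eqref{dbl}, no unit vector $u$ satisfies all of
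\[
u_{J_0}=0,\qquad u^*T_0u\le\tfrac12,\qquad|U_0u|\le\zeta.
\]
Counting dimensions, $k$ is at most $|J_0|$ plus the number of eigenvalues of $T_0$ above $1/2$. Since $s/\theta=\zeta$, Lemmas \ref{doubling} and \ref{distance} give
\[
\E k\le Cm\exp(-c\zeta^{-c})+4m\exp(-c/\zeta).
\]
Changing one vector changes $k$ by at most one. By McDiarmid's inequality, $k\le n\exp(-\Lambda^c)$ outside an event of probability $\exp(-cn^{1/3})$.

Now apply Lemma \ref{doubling} to the original $m$ vectors, with $s=\zeta^2$ and $\theta=\Lambda^{-3}$. Here $\tr\Pi=k$, so the resulting set $J_{\mathcal K}$ has at most $\Lambda^3k$ elements. Also $T\preceq\Lambda^{-1/2}I$ outside an event of probability $2me^{-\Lambda^2/4}$. For a unit vector $u\in\R^n$ we have $|Uu_{\mathcal K}|=|P_{\mathcal K}Zu|\le|Zu|$. So \eqref{dbl} gives
\[
|u_{\mathcal K\setminus J_{\mathcal K}}|^2\le\Lambda^{-1/2}|u_{\mathcal K}|^2+2|Zu|/\zeta.
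\]
Take $J=\bigcup_{\mathcal K}J_{\mathcal K}$, sum over the blocks, and decrease $c$.
\end{proof}

\subsection{The small entries}

Write $\|M\|_{(\Lambda)}=(\E\|M\|^\Lambda)^{1/\Lambda}$. By Markov's inequality, $\|M\|\le e^D\|M\|_{(\Lambda)}$ with probability at least $1-n^{-D}$. We will also use that a sum $\mathsf R$ of independent $[0,1]$-valued variables satisfies
\begin{equation}\label{chernoff}
\E e^{r\mathsf R}\le\exp(e^r\,\E\mathsf R)\qquad(r>0).
\end{equation}

\begin{lemma}\label{smallentries}
Let $\ell=\Lambda^{c'}$ for a fixed $c'\in(0,1)$. Let $Y$ be an $N\times m$ matrix, $m\le n$, with i.i.d.\ centered entries bounded by $2\tau$ and of variance at most $\tau^2\Lambda/N$.
\begin{enumerate}
\item We have $\|Y\|_{(\Lambda)}\le C\tau\sqrt\Lambda$.
\item If $m\le ne^{-\ell}$ and $\Pi$ is a fixed orthogonal projection of rank at most $ne^{-\ell}$, then $\|\Pi Y\|_{(\Lambda)}\le C\tau\sqrt{\Lambda/\ell}$.
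\item If $m\le ne^{-\ell}$ and $P$ is any fixed orthogonal projection, then
\[
\Big\|Y^*PY-\diag\Big(\sum_iP_{ii}Y_{ij}^2\Big)_{j\le m}\Big\|_{(\Lambda)}\le C\tau^2\Lambda/\sqrt\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathsf R$ range over the squared norms of the rows and columns, divided by $4\tau^2$. Each has mean at most $\Lambda$, and the means sum to at most $n\Lambda$. By \eqref{chernoff},
\[
\E e^{r\max\mathsf R}\le1+\sum(\E e^{r\mathsf R}-1)\le1+\sum e^r\,\E\mathsf R\,\exp(e^r\,\E\mathsf R).
\]
For $r=1$ this is at most $e^{C\Lambda}$. So $\max\mathsf R$ has $L^\Lambda$ norm at most $C\Lambda$, and Seginer's theorem applies.

(2) By adding columns we may assume $m=\lfloor ne^{-\ell}\rfloor\ge\sqrt n$. Let $I=\{i:\Pi_{ii}>e^{-\ell/2}\}$, so that $|I|\le ne^{-\ell/2}$. In the submatrix formed by the rows in $I$, every $\mathsf R$ has mean at most $\Lambda e^{-\ell/2}$. The computation above with $r=\ell/4$ bounds the $L^\Lambda$ norm of $\max\mathsf R$ by $C\Lambda/\ell$. By Seginer's theorem, these rows contribute at most $C\tau\sqrt{\Lambda/\ell}$.

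The other rows contribute $\sum_{i\notin I}\sum_jY_{ij}\Pi e_ie_j^*$, which we regard as a map into the range of $\Pi$. Both dimensions are at most $n$. The summands have norm at most $2\tau e^{-\ell/4}$, and both variance parameters are at most $\tau^2\Lambda e^{-\ell}$. By the matrix Bernstein inequality this contribution is at most $C\tau\Lambda e^{-\ell/4}$, which is negligible.

(3) Let $\mathcal J$ be a uniformly random set of columns. The off-diagonal part of $Y^*PY$ is four times the average over $\mathcal J$ of the block $Y_{\mathcal J}^*PY_{\mathcal J^c}$, padded with zeros. Fix $\mathcal J$, condition on $Y_{\mathcal J^c}$, and let $\Pi$ project onto the range of $PY_{\mathcal J^c}$. The block has norm at most $\|\Pi Y_{\mathcal J}\|\,\|Y_{\mathcal J^c}\|$. By (2) and (1), the off-diagonal part obeys the required bound.

Next let $g$ be a single column. Then $g^*Pg-\sum_iP_{ii}g_i^2$ is four times the average of $g_I^*Pg_{I^c}$ over a uniformly random set $I$ of rows. Given $g_{I^c}$, this is the inner product of $g_I$ with a fixed vector supported on $I$ and of norm at most $|g_{I^c}|$. Part (2) with a projection of rank one, followed by (1), gives the same bound. Taking the maximum over the columns costs a factor $m^{1/\Lambda}\le e$.
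\end{proof}

\subsection{Diagonal comparison: conclusion}\label{s:concl}

\begin{proof}[Proof of Theorem \ref{diagonal}]
Each event below holds with probability at least $1-n^{-D-1}$, and we use boundedly many of them. Let $J$ be the set from Proposition \ref{localize}, and let
\[
I=\{i:\psi_{ij}=0\text{ for some }j\in J\}.
\]
By \eqref{chernoff} and \eqref{scales}, every column has at most $C\Lambda$ zero labels. Hence $|J|+|I|\le ne^{-\ell}$, where $\ell=\Lambda^{c'}$ for some $c'\in(0,1)$.

Let $P$ be the projection onto the orthogonal complement of the vectors
\[
A_j\ \ (j\notin J),\qquad Z_j\ \ (j\in J),\qquad e_i\ \ (i\in I).
\]
Condition on all labels, all $z_{ij}$, the auxiliary randomness and the columns of $Y$ outside $J$. This fixes $J$, $I$ and $P$, while $Y_J$ still has i.i.d.\ entries with the original law. For $j\in J$ the vector $S_j-Y_j$ is supported on $I$, so $PA_j=PY_j$. Thus $PAu=PY_Ju_J$ for all $u$. By Lemma \ref{smallentries}(3),
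\begin{equation}\label{step1}
|Au|^2\ge\sum_{j\in J}u_j^2\sum_iP_{ii}Y_{ij}^2-C\tau^2\Lambda/\sqrt\ell\qquad(|u|=1).
\end{equation}
By Lemma \ref{smallentries}(1) we have $|Y_j|\le1$ for all $j$. So by \eqref{small}, replacing $Y_{ij}$ by $y_{ij}$ in \eqref{step1} costs at most $N^{-c}$.

Next we replace $P$ by $P_{A^{(j)}}$. For $j\in J$ let $P_j'$ be the projection onto the orthogonal complement of all $A_l$ ($l\ne j$), all $Z_l$ ($l\in J$) and all $e_i$ ($i\in I$). Then $P_j'\preceq P$, and $\Delta=P_{A^{(j)}}-P_j'$ is a projection of rank at most $|J|+|I|$. Therefore
\[
d_j\le\sum_iP_{ii}y_{ij}^2+\sum_i\Delta_{ii}y_{ij}^2.
\]
Under our conditioning $\Delta$ is independent of $(y_{ij})_i$, so the last sum has mean at most $\tau^2\Lambda e^{-\ell}$ given $\Delta$. By \eqref{chernoff} with $r=\ell/2$, it is at most $C\tau^2\Lambda/\ell$ for all $j\in J$. Since $\tau^2\Lambda=\lambda_*\log^2\Lambda$, we conclude that
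\begin{equation}\label{step2}
|Au|^2\ge\sum_{j\in J}d_ju_j^2-\Lambda^{-c}\lambda_*\qquad(|u|=1).
\end{equation}

It remains to account for the coordinates outside $J$. If a unit vector $u$ has $|Au|^2\ge\lambda_*\log\Lambda$, the desired inequality for $u$ is trivial. Otherwise Lemma \ref{smallentries}(1), applied to $S$, gives
\[
|Zu|\le|Au|+\|S\|\le C\sqrt{\lambda_*}\log\Lambda\le C\zeta^2\log\Lambda.
\]
Proposition \ref{localize} then gives $|u_{J^c}|^2\le\Lambda^{-c}$. Hence
\[
\sum_{j\notin J}\min\{d_j,\lambda_*\log\Lambda\}\,u_j^2\le\Lambda^{-c}\lambda_*\log\Lambda.
\]
Together with \eqref{step2} this proves the theorem, after decreasing $c$.
\end{proof}

\subsection{Quadratic forms and concentration}

\begin{proof}[Proof of Lemma \ref{forms}]
Put $\eta=1/20$, $\eta'=(2-\alpha_2)\eta/8$ and $c_1=\alpha_1\eta'/4$. Let $\mathcal H(M)$ be the union of the increasing events
\begin{gather*}
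\max_i|a_i|\ge N^{\eta'},\qquad\sum_i\min(a_i^2,N^{-2\eta})>N^{-6\eta'},\qquad\sum_i\min(a_i^2,N^{2\eta'})>N^{3\eta'},\\
\sum_{i\ne l}|M_{il}|\,\one\{|a_i|,|a_l|\ge N^{-\eta}\}>N^{-1/4}.
\end{gather*}
If $\sum_i|M_{ii}|\le N^{1/2}$, include also the event $\sum_i|M_{ii}|\min(a_i^2,N^{2\eta'})>N^{-1/4}$.

The first event has probability at most $CN^{-\alpha_1\eta'}$. By \eqref{trunc}, \eqref{potter} and $\sum_{i,l}|M_{il}|\le N^{3/2}\|M\|$, the four sums have means at most
\[
CN^{-8\eta'},\qquad CN^{2\eta'},\qquad CN^{c_1-3/10},\qquad CN^{2\eta'-1/2}.
\]
Markov's inequality gives $\PP(\mathcal H(M))\le N^{-c_1}$.

Outside $\mathcal H(M)$ we have $|a|\le N^{3\eta'/2}$, and the entries below $N^{-\eta}$ form a vector of norm at most $N^{-3\eta'}$. Deleting them changes $\sum_{i\ne l}M_{il}a_ia_l$ by at most $4\|M\|N^{-3\eta'/2}$. What remains is at most $N^{2\eta'-1/4}$ in modulus. This proves the first assertion, and the second is immediate.
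\end{proof}

\begin{proof}[Proof of Lemma \ref{hamming}]
The events $\mathcal G\cap\{f\le\operatorname{Med}f\}$ and $\mathcal G\cap\{f\ge\operatorname{Med}f\}$ each have probability at least $1/4$. Apply McDiarmid's inequality to the Hamming distance from each of them. W.h.p.\ a random configuration lies in $\mathcal G$ and within distance $n^{2/3}$ of both events. Then $|f-\operatorname{Med}f|\le\omega$.
\end{proof}

\subsection{The projection onto the kernel}

\begin{proof}[Proof of Proposition \ref{kernel}]
If $\delta=\infty$, then $\tr(I-P_A)\le n=o(N)$ and $p=1$, so the claim is clear. Let $\delta<\infty$. Changing $r$ columns changes $P_A$ by at most $2r$ in trace norm. By Lemma \ref{hamming} and exchangeability of the rows, it suffices to show that $(P_A)_{11}$ converges in law to $p$.

Let $g$ be the first row of $A$, let $A'$ consist of the other rows, and put $G=(A'^*A')^{-1}$. By Theorem \ref{main1} and Lemma \ref{trace}, w.h.p.\ $G$ exists, $\|G\|\le C/\lambda_*\le\Lambda^C$ and $\tr G\le Cn$. The Sherman--Morrison formula gives $(P_A)_{11}=(1+g^*Gg)^{-1}$. By Lemma \ref{forms}, applied to $G$ padded with zeros, $g^*Gg-\sum_jG_{jj}g_j^2\to0$ in probability.

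Put $w_n=\Gamma(1-\gamma)N^{-1}\sum_jG_{jj}^\gamma$, which is bounded w.h.p. Consider two configurations with $\|G\|\le\Lambda^C$ that differ in at most $n^{2/3}$ rows. Their matrices $G$ differ by at most $2n^{2/3}\Lambda^C$ in trace norm, so their values of $w_n$ differ by $o(1)$. By Lemma \ref{hamming}, every subsequence has a further subsequence along which $w_n$ converges in probability to a constant $w'\ge0$.

Regular variation and \eqref{potter} give, locally uniformly in $u\ge0$,
\[
N\,\E(1-e^{-ua_{11}^2})=\int_0^\infty e^{-v}H(\sqrt{v/u})\,dv\longrightarrow\Gamma(1-\gamma)u^\gamma.
\]
The left side is at most $C(1+u^{\alpha_2/2})$, and $\tr G\le Cn$. So the large values of $G_{jj}$ are negligible, and for each $t>0$,
\[
\E\Big[\exp\Big(-t\sum_jG_{jj}g_j^2\Big)\,\Big|\,A'\Big]\longrightarrow e^{-w't^\gamma}\qquad\text{in probability}.
\]
Thus $(P_A)_{11}$ converges in law to $(1+w'^{1/\gamma}\mathsf S)^{-1}$. Since $A$ has rank $n$ w.h.p., we have $\E(P_A)_{11}\to1-1/\delta$. Hence $\int_0^\infty e^{-t-w't^\gamma}dt=1-1/\delta$, which forces $w'=w$.
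\end{proof}

\subsection{Lower tails of weighted sums}

\begin{proof}[Proof of Proposition \ref{lowertail}]
By \eqref{potter}, for bounded $u$ we have $\E\min(1,u\bar ta_1^2)\le C\Lambda u^{\alpha_1/2}/N$. In particular every factor $\E e^{-r\bar tq_ia_i^2}$ equals $1-O(\Lambda/N)$. Replacing $q_i$ by $q_i'$ changes its logarithm by at most $C\Lambda|q_i-q_i'|^{\alpha_1/2}/N$. Jensen's inequality now gives \eqref{holder}.

Let $\nu_n$ be $\Lambda^{-1}$ times the sum of the laws of the variables $\bar tq_ia_i^2$. Regular variation gives $H(\rho_*t)/\Lambda\to t^{-\alpha}$. Since $N^{-1}\sum_iq_i^\gamma\to\mathfrak p$, we obtain for $v>0$
\begin{equation}\label{levy}
\nu_n([v,\infty))\longrightarrow\mathfrak p\,(\bar t\rho_*^2)^\gamma v^{-\gamma}=\frac{1+\beta}{\Gamma(1-\gamma)}\,v^{-\gamma}.
\end{equation}
By \eqref{potter} the left side is at most $C\max(v^{-\alpha_1/2},v^{-\alpha_2/2})$. Dominated convergence then gives, locally uniformly in $r>0$,
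\begin{equation}\label{laplace}
\Lambda^{-1}\log\E e^{-r\bar tV}\longrightarrow-(1+\beta)r^\gamma.
\end{equation}

Discarding the terms with $|a_i|\ge\tau$ increases $\log\E e^{-\bar tV}$ by at most $2H(\tau)=o(\Lambda)$. Since $\bar t\bar\lambda=\beta\Lambda$, Chernoff's bound with $r=1$ gives (1). The function $\beta xr-(1+\beta)r^\gamma$ has its minimum $-x^{-\beta}$ at $r=x^{-1/(1-\gamma)}$, which gives (2).

For (3) we follow Bahadur and Ranga Rao \cite{BR}. The minimizer $r$ in the definition of $\Phi$ tends to $1$, so it is an interior point. Put $U_i=r\bar tq_ia_i^2$ and $U=\sum_iU_i$. Let $\widetilde\PP$ be the product measure with density proportional to $e^{-U}$. Then $\widetilde\E U=r\bar tz$, and
\begin{equation}\label{tilt}
\PP(\bar t(V-z)\le x)=e^{\Phi(q,z)}\,\widetilde\E\big[e^{U-\widetilde\E U}\one\{U-\widetilde\E U\le rx\}\big].
\end{equation}
By \eqref{levy}, under $\widetilde\PP$ the variance of $U$ is $(1+o(1))\gamma(1-\gamma)(1+\beta)\Lambda\sim\gamma\Lambda$, and $\sum_i\widetilde\E U_i^3=O(\Lambda)$. By Lyapunov's theorem, $(U-\widetilde\E U)/\sqrt{\gamma\Lambda}$ is asymptotically standard normal.

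We upgrade this to a local limit theorem as in \cite{Stone}. Fix $K'>1$ and let $|\theta|\le K'$. With $U_i'$ an independent copy of $U_i$,
\[
|\widetilde\E e^{\mathrm i\theta U_i}|^2=1-\widetilde\E\big(1-\cos\theta(U_i-U_i')\big)\le1-c\theta^2\,\widetilde\PP\big(U_i\in[\tfrac1{2K'},\tfrac1{K'}]\big),
\]
because $U_i'\le1/(4K')$ with probability at least $1/2$. Here $c$ depends on $K'$. By \eqref{levy} the probabilities on the right sum to at least $c\Lambda$. Hence $|\widetilde\E e^{\mathrm i\theta U}|\le e^{-c\Lambda\theta^2}$ for $|\theta|\le K'$. Fourier inversion and dominated convergence now give
\[
\sqrt{2\pi\gamma\Lambda}\;\widetilde\E\,h(U-\widetilde\E U)\longrightarrow\int h
\]
for every continuous integrable $h$ whose Fourier transform has compact support. The function $e^v\one\{v\le x\}$ lies between two such functions whose integrals are arbitrarily close \cite{GV}. So the same limit holds for this function, whose integral is $e^x$. Since $r\to1$, monotonicity in $x$ and \eqref{tilt} give (3).
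\end{proof}

\begin{thebibliography}{99}

\bibitem{ALY} A. Aggarwal, P. Lopatto and H.-T. Yau, \emph{GOE statistics for L\'evy matrices}, J. Eur. Math. Soc. 23 (2021), 3707--3800.

\bibitem{ADK} J. Alt, R. Ducatez and A. Knowles, \emph{Poisson statistics and localization at the spectral edge of sparse Erd\H{o}s--R\'enyi graphs}, Ann. Probab. 51 (2023).

\bibitem{BR} R. R. Bahadur and R. Ranga Rao, \emph{On deviations of the sample mean}, Ann. Math. Statist. 31 (1960), 1015--1027.

\bibitem{BY} Z. D. Bai and Y. Q. Yin, \emph{Limit of the smallest eigenvalue of a large-dimensional sample covariance matrix}, Ann. Probab. 21 (1993), 1275--1294.

\bibitem{BLX1} Z. Bao, J. Lee and X. Xu, \emph{Phase transition for the smallest eigenvalue of covariance matrices}, Probab. Theory Related Fields 192 (2025), 35--133.

\bibitem{BLX2} Z. Bao, J. Lee and X. Xu, \emph{Phase transition for the bottom singular vector of rectangular random matrices}, arXiv:2409.01819.

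\bibitem{BDG} S. Belinschi, A. Dembo and A. Guionnet, \emph{Spectral measure of heavy tailed band and covariance random matrices}, Comm. Math. Phys. 289 (2009), 1023--1055.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BG} C. Bordenave and A. Guionnet, \emph{Localization and delocalization of eigenvectors for heavy-tailed random matrices}, Probab. Theory Related Fields 157 (2013), 885--953.

\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. 57 (1987), 137--224.

\bibitem{BvH} T. Brailovskaya and R. van Handel, \emph{Universality and sharp matrix concentration inequalities}, Geom. Funct. Anal. 34 (2024), 1734--1838.

\bibitem{Chen} L. H. Y. Chen, \emph{Poisson approximation for dependent trials}, Ann. Probab. 3 (1975), 534--545.

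\bibitem{GV} S. W. Graham and J. D. Vaaler, \emph{A class of extremal functions for the Fourier transform}, Trans. Amer. Math. Soc. 265 (1981), 283--302.

\bibitem{Han} Y. Han, \emph{The smallest singular value for rectangular random matrices with L\'evy entries}, arXiv:2412.06246.

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem{LLLXZ} Y. Li, Z. Lin, Y. Liu, J. Xie and H. Zhao, \emph{Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices}, arXiv:2610.06731.

\bibitem{Seg} Y. Seginer, \emph{The expected norm of random matrices}, Combin. Probab. Comput. 9 (2000), 149--166.

\bibitem{Stone} C. Stone, \emph{A local limit theorem for nonlattice multi-dimensional distribution functions}, Ann. Math. Statist. 36 (1965), 546--551.

\bibitem{TV} T. Tao and V. Vu, \emph{Random matrices: universality of ESDs and the circular law}, with an appendix by M. Krishnapur, Ann. Probab. 38 (2010), 2023--2065.

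\bibitem{Ti15} K. Tikhomirov, \emph{The limit of the smallest singular value of random matrices with i.i.d.\ entries}, Adv. Math. 284 (2015), 1--20.

\bibitem{Ti16} K. Tikhomirov, \emph{The smallest singular value of random rectangular matrices with no moment assumptions on entries}, Israel J. Math. 212 (2016), 289--314.

\bibitem{Ti26} K. Tikhomirov, \emph{Level-set entropy and sparse randomized embeddings}, arXiv:2607.23017.

\bibitem{Tr12} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012), 389--434.

\bibitem{Tr26} J. A. Tropp, \emph{Comparison theorems for the extreme eigenvalues of a random symmetric matrix}, arXiv:2603.04365.

\end{thebibliography}

\end{document}
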